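\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\lb}[2]{[{#1}{}_{\lambda}\,#2]}
\newcommand{\md}[2]{{#1}{}_{(#2)}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gtwo}{\mathfrak{g}_2}

\begin{document}

\title{A short proof that $G_2$ holonomy manifolds\\ are superconformal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rodr\'iguez D\'iaz proved, by a long computer-assisted calculation, that the chiral de Rham complex of a $G_2$ holonomy manifold carries two commuting copies of the Shatashvili--Vafa $G_2$ superconformal algebra. We give a short proof by hand. An adapted orthonormal frame reduces the theorem to a few identities among seven free fermions. The curvature tensor never appears.
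\end{abstract}

\tableofcontents

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth manifold a sheaf of vertex superalgebras, the chiral de Rham complex (CDR). Special holonomy gives this sheaf extended superconformal symmetry. The Calabi--Yau and hyperk\"ahler cases were treated in \cite{BHS,H09}; see \cite{H17} for a survey. Ekstrand, Heluani, K\"all\'en and Zabzine \cite{EHKZ} associated two sections of the CDR to each differential form on a Riemannian manifold. They conjectured that for the parallel $3$-form of a $G_2$-manifold these sections $\Phi_\pm$, with their superpartners, generate two commuting copies of the algebra of Shatashvili and Vafa \cite{SV}. The conjecture was settled in \cite{RD}.

\begin{thm}[Rodr\'iguez D\'iaz]
On a $7$-manifold with holonomy contained in $G_2$, the global sections $\Phi_\pm$ of the CDR and their superpartners generate two commuting copies of the Shatashvili--Vafa $G_2$ superconformal algebra, each of central charge $\frac{21}{2}$.
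\end{thm}

The precise statement is Theorem~\ref{main}. The proof in \cite{RD} expands the brackets in coordinates with computer algebra and cancels the resulting terms by curvature identities. Its longest step, the non-linear relation among the generators, is carried out in a separate document. We know of no other proof in the literature.

Our proof rests on one formula. A local $G_2$-frame gives fourteen free fermions $e^\pm_a$ in the CDR, and $\Phi_\pm$ is a cubic in the $e_a^\pm$ with constant coefficients. We show that the supercurrent of the CDR has the form
\begin{equation}\label{key}
\cG=\sum_a P^+_a e^+_a+\sum_a P^-_a e^-_a,
\end{equation}
where the operators $P_a^\pm$ commute with all modes of $\Phi_+$ and $\Phi_-$. The reason is that the connection enters $\cG$ only through $\gtwo$-currents, and these commute with $\Phi_\pm$. Hence any polynomial in the modes of $\Phi_+$ that kills the fermions $e_a^+$ also kills the first sum in \eqref{key}, and likewise for the second. This gives the non-linear relation at once. The brackets, and the commutation of the two copies, then follow by supersymmetry.

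Several ingredients are known. The tri-critical Ising model inside seven free fermions, and the weight $\frac1{10}$ that it assigns to the supercurrent, go back to \cite{SV}. The non-linear relation was found by Figueroa-O'Farrill \cite{FOF}. Noyvert \cite{N} observed that it is a tri-critical Ising null vector of level $2$, and that a null vector of level $\frac32$ is built into the brackets. Splitting off free fermions is due to Goddard and Schwimmer \cite{GS}. Frames and the Dorfman bracket were used in the CDR in \cite{HZ,AAG}, and the cubic in an invariant frame is used in \cite{AGG} for $G_2$-structures on two group manifolds. Our frame expression for $\cG$ is similar to the Kac--Todorov supercurrent \cite{KT}. As in \cite{RD}, we derive new brackets from old ones with the Jacobi identity and the supersymmetry generator. What we add is \eqref{key} and its use to carry the free-fermion identities to a curved manifold. No result of \cite{RD} is used, and the flat case is not assumed.

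Sections~\ref{sec:va}--\ref{sec:g2} contain the background. In Section~\ref{sec:main} we state two propositions and deduce the theorem from them. They are proved in Section~\ref{sec:comp}.

\section{Vertex superalgebras}\label{sec:va}

We work over $\CC$ and follow \cite{K}. Repeated indices are summed. We write $\lb ab=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b$ and $ab=a_{(-1)}b$. Longer products are nested from the right, so $abc=a(bc)$. Brackets of operators are supercommutators, and $p(a)$ is the parity of $a$. We use sesquilinearity, skew-symmetry, quasi-commutativity and the commutator formula:
\begin{gather*}
\lb{\partial a}{b}=-\lambda\lb ab,\qquad \lb{a}{\partial b}=(\lambda+\partial)\lb ab,\qquad
\lb ba=-(-1)^{p(a)p(b)}[a_{-\lambda-\partial}\,b],\\
ab-(-1)^{p(a)p(b)}ba=\int_{-\partial}^0\lb ab\,d\lambda,\qquad
[a_{(m)},b_{(n)}]=\sum_{k\ge0}\binom mk(a_{(k)}b)_{(m+n-k)}.
\end{gather*}
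Each $a_{(0)}$ is a derivation of all the products. Two vectors \emph{commute} if their $\lambda$-bracket is zero. If two sets commute, so do the subalgebras they generate.

\begin{example}[The $N=1$ algebra]\label{ex:ns}
It is generated by an even $L$ and an odd $G$ with
\begin{equation}\label{ns}
\lb LL=(\partial+2\lambda)L+\tfrac c{12}\lambda^3,\qquad \lb LG=(\partial+\tfrac32\lambda)G,\qquad \lb GG=2L+\tfrac c3\lambda^2 .
\end{equation}
In terms of $L_n=L_{(n+1)}$ and $G_r=G_{(r+1/2)}$,
\begin{equation}\label{nsmodes}
\begin{gathered}
{}[L_m,L_n]=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\delta_{m,-n},\qquad [L_m,G_r]=(\tfrac m2-r)G_{m+r},\\
[G_r,G_s]=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r,-s}.
\end{gathered}
\end{equation}
\end{example}

\begin{example}[Free fermions]
Finitely many odd vectors $e_A$ with $\lb{e_A}{e_B}=\delta_{AB}$ generate the Fock space $F$, the exterior algebra on the modes $\md{e_A}{n}$ with $n<0$. Its conformal vector is $\frac12(\partial e_A)e_A$, and $e_A$ has weight $\frac12$. For a constant skew matrix $t$, the current $j=\frac12t_{BC}e_Be_C$ satisfies $\lb j{e_A}=t_{BA}e_B$. By quasi-commutativity,
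\begin{equation}\label{current}
j_{(-1)}e_A=\tfrac12t_{BC}\,e_Ae_Be_C+t_{BA}\,\partial e_B .
\end{equation}
\end{example}

\begin{lemma}[\cite{GS}]\label{split}
Suppose that a vertex superalgebra $V$ contains $F$, and let $Z$ be the subalgebra of vectors commuting with all $e_A$. Then $x\otimes y\mapsto xy$ is an isomorphism of vertex superalgebras $Z\otimes F\to V$.
\end{lemma}

\begin{proof}
The map is a homomorphism because $Z$ and $F$ commute. Take finitely many annihilators $\md{e_A}{n}$, $n\ge0$. With their partners $\md{e_A}{-1-n}$ they generate the full matrix algebra of a finite Fock space, so $V$ is the tensor product of their joint kernel with that space. This gives injectivity. Given $v\in V$, choose the finite set to contain every annihilator that does not kill $v$. The other annihilators anticommute with the chosen modes, so they kill the coefficients of $v$ in this decomposition. These coefficients therefore lie in $Z$.
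\end{proof}

\subsection{The Shatashvili--Vafa \texorpdfstring{$G_2$}{G2} superconformal algebra}\label{sec:sv}

This algebra has odd generators $G,\Phi,M$ and even generators $L,K,X$. The pair $L,G$ satisfies \eqref{ns} with $c=\frac{21}2$. The other linear brackets are
\begin{gather}
\begin{gathered}
\lb\Phi\Phi=-\tfrac72\lambda^2+6X,\qquad \lb\Phi X=-\tfrac{15}2\lambda\Phi-\tfrac52\partial\Phi,\\
\lb XX=\tfrac{35}{24}\lambda^3-10\lambda X-5\partial X,
\end{gathered}\label{sv1}\\
\lb\Phi K=-3\lambda G-3(M+\tfrac12\partial G),\qquad \lb KK=-\tfrac72\lambda^3+3(\partial+2\lambda)(X-L),\label{sv2}\\
\lb G\Phi=K,\qquad \lb L\Phi=(\partial+\tfrac32\lambda)\Phi,\label{sv3}\\
\lb GK=(\partial+3\lambda)\Phi,\qquad \lb LK=(\partial+2\lambda)K,\label{sv4}\\
\lb GX=M-\tfrac12\lambda G,\qquad \lb LX=(\partial+2\lambda)X-\tfrac7{24}\lambda^3,\label{sv5}\\
\lb GM=-\tfrac7{12}\lambda^3+\lambda(L+4X)+\partial X,\qquad \lb LM=(\partial+\tfrac52\lambda)M-\tfrac14\lambda^2G.\label{sv6}
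\end{gather}
The non-linear brackets are
\begin{align}
\lb XK&=-3\lambda K+3(G\Phi-\partial K),\label{sv7}\\
\lb XM&=-\tfrac94\lambda^2G-\lambda(5M+\tfrac94\partial G)+4GX-\tfrac72\partial M-\tfrac34\partial^2G,\label{sv8}\\
\lb\Phi M&=\tfrac92\lambda K-3G\Phi+\tfrac52\partial K,\label{sv9}\\
\lb KM&=-\tfrac{15}2\lambda^2\Phi-\tfrac{11}2\lambda\partial\Phi+3(GK-2L\Phi),\label{sv10}\\
\lb MM&=-\tfrac{35}{24}\lambda^4+(\lambda^2+\lambda\partial)(10X-\tfrac92L)+\tfrac32\partial^2(X-L)-4GM+8LX.\label{sv11}
\end{align}
There is also the relation
\begin{equation}\label{relation}
4GX-2\Phi K-4\partial M-\partial^2G=0 .
\end{equation}
As in \cite{RD}, six vectors \emph{generate a copy} of the algebra when they satisfy all these brackets and \eqref{relation}.

\section{The Chiral de Rham Complex}\label{sec:cdr}

We recall the basic structure of the CDR of a smooth $n$-manifold $Y$ \cite{MSV,BHS}. Over a chart $U$ with coordinates $x^i$, its algebra of sections $V$ is generated by the smooth functions $f=f(\gamma)$, odd vectors $b_i,c^i$ and even vectors $\beta_i$. Here $\gamma^i$ stands for the function $x^i$. Up to skew-symmetry, the non-zero brackets of the generators are
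\[
\lb{\beta_i}f=\frac{\partial f}{\partial x^i},\qquad \lb{b_i}{c^j}=\delta_i^j .
\]
Put
\[
\cG=c^i\beta_i+(\partial\gamma^i)b_i,\qquad D=\cG_{(0)},\qquad \cL=\tfrac12D\cG .
\]
The pair $\cL,\cG$ satisfies \eqref{ns} with $c=3n$, and $D^2=\cL_{-1}=\partial$. The operator $\cL_0$ grades $V$ by non-negative weights, with $f,b_i,c^i,\beta_i$ of weights $0,\frac12,\frac12,1$. The grading and the odd derivation $D$ do not depend on the coordinates. Neither do the identifications
\[
V_0=C^\infty(U),\qquad V_{1/2}=\Gamma(U,TY\oplus T^*Y),\qquad b_i=\partial/\partial x^i,\quad c^i=dx^i,
\]
where everything is complexified. Under them $Df=df$.

Let $u=v+\xi$ and $u'=v'+\xi'$ lie in $V_{1/2}$, with $v,v'$ vector fields and $\xi,\xi'$ one-forms. Then
\[
\lb u{u'}=\langle u,u'\rangle:=\xi(v')+\xi'(v).
\]
Their Dorfman bracket is $[u,u']=[v,v']+\mathrm{Lie}_v\xi'-\iota_{v'}d\xi$. If $\nabla$ is a torsion-free connection and $\nabla_u:=\nabla_v$, expressing the three terms through $\nabla$ gives
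\begin{equation}\label{dorfman}
\langle[u,u'],u''\rangle=\langle\nabla_uu',u''\rangle-\langle\nabla_{u'}u,u''\rangle+\langle\nabla_{u''}u,u'\rangle .
\end{equation}
The next lemma is standard (compare \cite{H09}).

\begin{lemma}\label{lowmodes}
We have $u_{(1)}\cG=-\partial v^i/\partial x^i$ and $u'_{(0)}u_{(0)}\cG=-[u,u']$.
\end{lemma}

\begin{proof}
The operator $\cG_{(1)}$ kills $b_i$ and $c^i$, and $[\cG_{(1)},f_{(-1)}]=(df)_{(0)}$. Hence $\cG_{(1)}u=\partial v^i/\partial x^i$, and skew-symmetry gives
\[
\lb u\cG=Du-(\lambda+\partial)\frac{\partial v^i}{\partial x^i}.
\]
This proves the first formula. It also shows that $u'_{(0)}u_{(0)}\cG=u'_{(0)}Du=-B(u,u')$, where $B(u,u')=(Du)_{(0)}u'$. Applying $D$ to $u_{(0)}f=0$ gives $(Du)_{(0)}f=v(f)$. From this, and from $D$ applied to $u_{(0)}u'=\langle u,u'\rangle$, we get
\[
B(u,fu')=fB(u,u')+v(f)u',\qquad B(u,u')+B(u',u)=d\langle u,u'\rangle .
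\]
Moreover $B$ vanishes on pairs taken from the $b_i,c^i$. These three properties determine $B$, and the Dorfman bracket has all three.
\end{proof}

\section{\texorpdfstring{$G_2$}{G2} holonomy manifolds}\label{sec:g2}

The group $G_2\subset SO(7)$ is the stabilizer of the $3$-form
\[
\varphi_0=\tfrac16\varphi_{abc}\,dx_{abc}=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.
\]
We need two standard facts \cite{J}. First, $G_2$ fixes no non-zero vector of $\CC^7$, and the only $3$-forms it fixes are the multiples of $\varphi_0$. Second,
\begin{equation}\label{g2}
t_{ab}\varphi_{abc}=0\qquad\text{for all }t\in\gtwo .
\end{equation}

A \emph{$G_2$-manifold} is a Riemannian $7$-manifold $(Y,g)$ with a $3$-form $\varphi$ that is parallel for the Levi-Civita connection $\nabla$ and equals $\varphi_0$ in suitable local orthonormal frames $v_1,\dots,v_7$. Such a form exists exactly when the holonomy is contained in $G_2$. We call these frames \emph{adapted}, and write $\theta^a$ for the dual coframe. The condition $\nabla\varphi=0$ says that
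\begin{equation}\label{connection}
\nabla v_a=\omega_{ab}v_b,\qquad \nabla\theta^a=\omega_{ab}\theta^b,\qquad\text{with $(\omega_{ab})$ a $\gtwo$-valued one-form.}
\end{equation}
The indices $a,b,c$ will refer to the frame and $i,j,k,m,n$ to coordinates. In particular the $\varphi_{abc}$ are constants.

\section{The Chiral de Rham Complex over a \texorpdfstring{$G_2$}{G2}-manifold}\label{sec:main}

Let $(Y,g,\varphi)$ be a $G_2$-manifold, with Christoffel symbols $\Gamma^i_{mn}$. In a chart put
\[
e^i_+=\frac{g^{ij}b_j+c^i}{\sqrt2},\qquad e^i_-=\sqrt{-1}\;\frac{g^{ij}b_j-c^i}{\sqrt2}.
\]
(Our $e^i_-$ includes a factor $\sqrt{-1}$ that is written separately in \cite{RD}.) The global sections attached to $\varphi$ in \cite[Theorem 6.1]{EHKZ} are
\begin{equation}\label{defPhi}
\Phi_\pm=\tfrac16\varphi_{ijk}\,e^i_\pm e^j_\pm e^k_\pm+\tfrac12\varphi_{ijk}\Gamma^i_{mn}g^{jm}\,\partial\gamma^n\,e^k_\pm .
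\end{equation}
From them define
\begin{gather*}
K_\pm=D\Phi_\pm,\qquad X_\pm=\tfrac16\md{\Phi_\pm}0\Phi_\pm,\qquad M_\pm=DX_\pm,\\
G_\pm=-\tfrac13\md{\Phi_\pm}1K_\pm,\qquad L_\pm=\tfrac12\md{G_\pm}0G_\pm .
\end{gather*}

\begin{theorem}\label{main}
Let $W_\pm$ be the algebra of global sections generated by $\Phi_\pm$ and $K_\pm$. Then $W_+$ and $W_-$ commute. For each sign, the sections $L_\pm,G_\pm,\Phi_\pm,K_\pm,X_\pm,M_\pm$ lie in $W_\pm$ and generate a copy of the Shatashvili--Vafa $G_2$ superconformal algebra.
\end{theorem}

The proof uses two propositions. The first involves no geometry.

\begin{proposition}\label{free}
In the Fock space of seven free fermions $e_a$, let $\Phi=\frac16\varphi_{abc}e_ae_be_c$ and $X=\frac16\Phi_{(0)}\Phi$.
\begin{enumerate}
\item[(a)] For $t\in\gtwo$, the current $\frac12t_{ab}e_ae_b$ commutes with $\Phi$.
\item[(b)] $\Phi$ and $X$ satisfy \eqref{sv1}.
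\item[(c)] Let $w$ be any of the $e_a$, and put $\kappa=\Phi_{(0)}w$ and $\nu=X_{(0)}w$. Then
\begin{gather}
\lb\Phi w=\kappa,\qquad \lb Xw=\nu-\tfrac12\lambda w,\qquad \lb\Phi\kappa=3\nu-3\lambda w,\label{w1}\\
\lb X\kappa=-3\Phi w-3\lambda\kappa,\qquad \lb X\nu=-4Xw-\tfrac{11}2\lambda\nu+\tfrac52\lambda^2w,\label{w2}\\
\Phi\kappa=2Xw.\label{w3}
\end{gather}
\end{enumerate}
\end{proposition}

Theorem~\ref{main} consists of identities between global sections, so it can be checked near each point. Choose a chart $U$ that carries an adapted frame and in which $\det(g_{ij})=1$. The latter is achieved by replacing $x^1$ with $\int\sqrt{\det(g_{ij})}\,dx^1$. From now on we work in the algebra $V$ of sections over $U$. The fourteen vectors
\[
e_a^+=\frac{v_a+\theta^a}{\sqrt2},\qquad e_a^-=\sqrt{-1}\;\frac{v_a-\theta^a}{\sqrt2}
\]
form an orthonormal frame for $\langle\,,\rangle$, so they are free fermions in $V$.

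\begin{proposition}\label{frame}
In $V$ the following hold.
\begin{enumerate}
\item[(a)] $\Phi_\pm=\frac16\varphi_{abc}\,e_a^\pm e_b^\pm e_c^\pm$.
\item[(b)] $\cG=P_a^+e_a^++P_a^-e_a^-$ for some even linear operators $P_a^\pm$ on $V$ that commute with all modes of $\Phi_+$ and of $\Phi_-$.
\end{enumerate}
\end{proposition}

The rest of this section deduces Theorem~\ref{main}.

\subsection{The two sectors commute}

Put $w_\pm=P_a^\pm e_a^\pm$, so that $\cG=w_++w_-$. The operators $P_a^\pm$ also commute with the modes of $X_+$ and $X_-$, since $6X_{(n)}=[\Phi_{(0)},\Phi_{(n)}]$. Each identity in \eqref{w1}--\eqref{w3} says that certain polynomials in the modes of $\Phi$ and $X$, independent of $a$, kill $w=e_a$. Applying $P_a^\pm$ and summing over $a$, we find that
\begin{center}
\emph{\eqref{w1}--\eqref{w3} hold for $(\Phi,X,w)=(\Phi_\pm,X_\pm,w_\pm)$.}
\end{center}
In the same way, $\lb{\Phi_\mp}{e_a^\pm}=0$ gives $\lb{\Phi_\mp}{w_\pm}=0$.

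It follows that $\lb{\Phi_\pm}\cG=\lb{\Phi_\pm}{w_\pm}=\kappa_\pm$, and so $\lb\cG{\Phi_\pm}=\kappa_\pm$. The constant term of this bracket is $D\Phi_\pm$. Using also the last identity in \eqref{w1}, we obtain
\begin{equation}\label{identify}
\lb\cG{\Phi_\pm}=K_\pm=\kappa_\pm,\qquad G_\pm=w_\pm,\qquad \cG=G_++G_- .
\end{equation}

Now $\Phi_+$ commutes with $\Phi_-$ and $w_-$, hence with $K_-=\md{\Phi_-}0w_-$. Likewise $\Phi_-$ commutes with $K_+$. Finally
\[
\lb{K_+}{K_-}=D\lb{\Phi_+}{K_-}+\lb{\Phi_+}{\partial\Phi_-}=0 .
\]
Thus $W_+$ and $W_-$ commute.

By definition $X_\pm,G_\pm,L_\pm\in W_\pm$. Since $G_\mp$ commutes with $W_\pm$, the derivation $D$ acts on $W_\pm$ as $\md{G_\pm}0$. Hence $M_\pm\in W_\pm$, $DG_\pm=2L_\pm$ and $\cL=L_++L_-$. Therefore
\begin{equation}\label{restrict}
\lb{G_\pm}x=\lb\cG x,\qquad \lb{L_\pm}x=\lb\cL x\qquad\text{for }x\in W_\pm .
\end{equation}

\subsection{Linear \texorpdfstring{$\lambda$}{lambda}-brackets}

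Fix a sign and drop it from the notation. We know \eqref{sv1} and $\lb G\Phi=K$, and we know \eqref{w1}--\eqref{w3} with $w=G$ and $\kappa=K$. The derivation $D$ acts by
\[
DG=2L,\quad DL=\tfrac12\partial G,\quad D\Phi=K,\quad DK=\partial\Phi,\quad DX=M,\quad DM=\partial X .
\]

By \eqref{w1} and skew-symmetry, $\lb GX=-\nu-\frac12(\lambda+\partial)G$. The constant term is $DX=M$, so
\begin{equation}\label{nu}
\nu=-M-\tfrac12\partial G,\qquad \lb GX=M-\tfrac12\lambda G .
\end{equation}
The last identity in \eqref{w1} is now the first bracket in \eqref{sv2}. The second follows from
\[
\lb KK=D\lb\Phi K+(\lambda+\partial)\lb\Phi\Phi=-6\lambda L-3\partial(X+L)-\tfrac72\lambda^3+6(\lambda+\partial)X .
\]

By \eqref{restrict} and \eqref{nsmodes}, on $W$ the operator $L_0$ gives the weight, and
\begin{equation}\label{Lmodes}
L_{-1}=\partial,\qquad L_1=G_{1/2}^2,\qquad L_2=\tfrac12[G_{1/2},G_{3/2}] .
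\end{equation}
Any mode that would produce a negative weight acts by zero. Since $G_{1/2}\Phi=0$, we obtain \eqref{sv3}. Next, because $D$ is a derivation,
\begin{equation}\label{partner}
\lb G{Dx}=2\lb Lx-D\lb Gx,\qquad \lb L{Dx}=D\lb Lx+\tfrac12\lambda\lb Gx .
\end{equation}
For $x=\Phi$ this is \eqref{sv4}.

To find the central charge, apply $[G_{(m)},\Phi_{(1)}]=K_{(m+1)}$ to $K$:
\[
-3\,G_{(m)}G=K_{(m+1)}K-\Phi_{(1)}G_{(m)}K .
\]
By \eqref{sv1}, \eqref{sv2} and \eqref{sv4}, the right side is $0$ for $m=1$ and $-21$ for $m=2$. So $\lb GG=2L+\frac72\lambda^2$. Now \eqref{nu} and \eqref{Lmodes} give
\[
L_1G=0,\qquad L_1X=-\tfrac12G_{1/2}G=0,\qquad L_2X=-\tfrac14G_{3/2}G=-\tfrac74 .
\]
This proves $\lb LG=(\partial+\frac32\lambda)G$ and \eqref{sv5}. Finally, \eqref{partner} with $x=X$ is \eqref{sv6}, and with $x=G$ it gives $\lb LL=(\partial+2\lambda)L+\frac78\lambda^3$. Hence \eqref{ns} holds with $c=\frac{21}2$.

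\subsection{Non-linear \texorpdfstring{$\lambda$}{lambda}-brackets and the relation}

Quasi-commutativity gives
\begin{equation}\label{reorder}
\Phi G=\partial K-G\Phi,\qquad XG=GX-\partial M-\tfrac14\partial^2G .
\end{equation}
So \eqref{w3}, which reads $\Phi K=2XG$, is the relation \eqref{relation}, and the first identity in \eqref{w2} is \eqref{sv7}. Since $M=-\nu-\frac12\partial G$, we also have
\[
\lb XM=-\lb X\nu-\tfrac12(\lambda+\partial)\lb XG=-\tfrac94\lambda^2G+\lambda(5\nu+\tfrac14\partial G)+4XG-\tfrac12\partial\nu .
\]
By \eqref{nu} and \eqref{reorder} this is \eqref{sv8}. Skew-symmetry turns \eqref{sv7} into $\lb KX=-3\lambda K-3G\Phi$. Applying $D$ three more times, we get
\begin{align*}
\lb\Phi M&=\lb KX-D\lb\Phi X=-3\lambda K-3G\Phi+\tfrac{15}2\lambda K+\tfrac52\partial K,\\[3pt]
\lb KM&=D\lb\Phi M+(\lambda+\partial)\lb\Phi X\\
&=\tfrac92\lambda\partial\Phi-3(2L\Phi-GK)+\tfrac52\partial^2\Phi-(\tfrac{15}2\lambda^2+10\lambda\partial+\tfrac52\partial^2)\Phi,\\[3pt]
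\lb MM&=D\lb XM-(\lambda+\partial)\lb XX\\
&=-\tfrac92\lambda^2L-\lambda\partial(5X+\tfrac92L)+8LX-4GM-\partial^2(\tfrac72X+\tfrac32L)\\
&\qquad-\tfrac{35}{24}\lambda^4+(10\lambda^2+15\lambda\partial+5\partial^2)X .
\end{align*}
These are \eqref{sv9}, \eqref{sv10} and \eqref{sv11}. This completes the deduction of Theorem~\ref{main}.\qed

\section{Computations}\label{sec:comp}

\subsection{Seven free fermions: proof of Proposition~\ref{free}}

(a) Let $j=\frac12t_{ab}e_ae_b$. The derivation $j_{(0)}$ is the action of $t$, so it kills $\Phi$. Next, $j_{(1)}\Phi=-\frac12t_{ab}\varphi_{abc}e_c=0$ by \eqref{g2}. The higher products have negative weight.

\medskip
(b) Write $e_{ab\dots}=e_ae_b\cdots$. Any two of the seven monomials of $\Phi$ share exactly one index. For distinct $a,b,c,b',c'$, and with no summation, Wick's theorem gives
\[
\lb{e_{abc}}{e_{abc}}=-\tfrac12\lambda^2-(\partial e_a)e_a-(\partial e_b)e_b-(\partial e_c)e_c,\qquad
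\lb{e_{abc}}{e_{ab'c'}}=e_{bcb'c'} .
\]
Summing over pairs of monomials, we get $\lb\Phi\Phi=-\frac72\lambda^2+6X$ with
\begin{equation}\label{X}
X=e_{4567}+e_{2367}+e_{2345}+e_{1357}-e_{1346}-e_{1256}-e_{1247}-\tfrac12\sum_a(\partial e_a)e_a .
\end{equation}
In particular $\Phi_{(0)}^2=3X_{(0)}$.

Give the Fock space the positive definite Hermitian form $(\,,)$ in which the monomial basis is orthonormal. The adjoint of $\md{e_a}n$ is $\md{e_a}{-1-n}$. Reversing three anticommuting factors changes the sign, so the adjoint of $\Phi_{(n)}$ is $-\Phi_{(1-n)}$. Also $\|\Phi\|^2=7$ and $\|X\|^2=7+\frac74=\frac{35}4$.

The group $G_2$ acts on the Fock space by automorphisms that fix $\Phi$, and hence $X$. The subspaces of weights $\frac12$ and $\frac32$ are $\CC^7$ and $\Lambda^3\CC^7\oplus\CC^7$. So $\Phi_{(2)}X=0$ and $\Phi_{(1)}X=\mu\Phi$ for a constant $\mu$. We find $\mu=-\frac{15}2$ from
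\[
7\mu=(\Phi_{(1)}X,\Phi)=-(X,\Phi_{(0)}\Phi)=-6\|X\|^2 .
\]
Applying $\Phi_{(0)}^2=3X_{(0)}$ to $\Phi$ and using skew-symmetry, we get
\[
2\Phi_{(0)}X=X_{(0)}\Phi=-\Phi_{(0)}X+\mu\,\partial\Phi .
\]
Hence $\Phi_{(0)}X=-\frac52\partial\Phi$, which completes $\lb\Phi X$. The derivation $\Phi_{(0)}$ applied to this bracket gives
\[
6\lb XX=\Phi_{(0)}\lb\Phi X-\tfrac52(\lambda+\partial)\lb\Phi\Phi=\tfrac{35}4\lambda^3-60\lambda X-30\partial X .
\]

\medskip
(c) By (b), the vectors $\ell=-\frac15X$ and $q=\frac{\sqrt{-1}}{\sqrt{15}}\Phi$ satisfy \eqref{ns} with $c=\frac7{10}$. This is the tri-critical Ising model. We index their modes as in Example~\ref{ex:ns}. Then $q_r$ has adjoint $q_{-r}$, and so $\ell_n$ has adjoint $\ell_{-n}$.

A monomial in $e_1,\dots,e_7$ has a $\lambda$-independent bracket with $w$, and the last term of \eqref{X} is minus the conformal vector. Therefore $q_rw=\ell_nw=0$ for $r,n>0$, and $\ell_0w=hw$ with $h=\frac1{10}$. By \eqref{nsmodes},
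\begin{gather*}
q_{-1/2}^2w=\ell_{-1}w,\qquad q_{1/2}q_{-1/2}w=\ell_1\ell_{-1}w=\tfrac15w,\\
\ell_0q_{-1/2}w=\tfrac35q_{-1/2}w,\qquad \ell_0\ell_{-1}w=\tfrac{11}{10}\ell_{-1}w,
\end{gather*}
and the higher modes that occur in \eqref{w1} and \eqref{w2} give zero. This proves \eqref{w1}, and \eqref{w2} up to its constant terms.

Again by \eqref{nsmodes}, the pairs $(\ell_{-1}q_{-1/2}w,\;q_{-3/2}w)$ and $(q_{-3/2}q_{-1/2}w,\;\ell_{-2}w)$ have Gram matrices
\[
\begin{pmatrix}2h(2h+1)&4h\\[2pt]4h&2h+\frac{2c}3\end{pmatrix}=\begin{pmatrix}\frac6{25}&\frac25\\[2pt]\frac25&\frac23\end{pmatrix},\qquad
\begin{pmatrix}2h(2h+1+\frac{2c}3)&5h\\[2pt]5h&4h+\frac c2\end{pmatrix}=\begin{pmatrix}\frac13&\frac12\\[2pt]\frac12&\frac34\end{pmatrix}.
\]
Both are singular. Since the form is positive definite,
\[
\ell_{-1}q_{-1/2}w=\tfrac35\,q_{-3/2}w,\qquad q_{-3/2}q_{-1/2}w=\tfrac23\,\ell_{-2}w .
\]
Applying $q_{-1/2}$ to the first equation and using the second, we obtain
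\[
\ell_{-1}^2w=\tfrac35(2-\tfrac23)\ell_{-2}w=\tfrac45\,\ell_{-2}w .
\]
In terms of $\Phi$ and $X$, these three equations are $X_{(0)}\kappa=-3\Phi w$, $\Phi\kappa=2Xw$ and $X_{(0)}\nu=-4Xw$. They are the remaining assertions.\qed

\subsection{The adapted frame: proof of Proposition~\ref{frame}}

Let $e_A$ run over the fourteen fermions $e_a^\pm$, and write $V=Z\otimes F$ as in Lemma~\ref{split}. This decomposition respects weights. We have $Z_0=C^\infty(U)$, and $Z_{1/2}=0$ because $\langle\,,\rangle$ is non-degenerate. The subalgebra of $Z$ generated by the functions has zero $\lambda$-bracket, so its product is commutative and associative.

\medskip
(a) Fix a sign and drop it. If $v_a=v_a^i\,\partial/\partial x^i$, then $g^{ij}=v_a^iv_a^j$ and $e^i=v_a^ie_a$. For $x$ in the subalgebra generated by the functions and $y\in F$, the product in $Z\otimes F$ is
\[
e^i(xy)=\sum_{r\ge0}\frac1{r!}\bigl((\partial^rv_a^i)\,x\bigr)\bigl(\md{e_a}{r-1}y\bigr).
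\]
With $S^{ij}=(\partial v_a^i)v_a^j$, this gives $e^je^k=v_b^jv_c^k\,e_be_c+S^{jk}$ and then
\[
e^ie^je^k=v_a^iv_b^jv_c^k\,e_ae_be_c+S^{ij}e^k-S^{ik}e^j+S^{jk}e^i .
\]
Substituting in \eqref{defPhi}, we find
\begin{align*}
\Phi-\tfrac16\varphi_{abc}e_ae_be_c&=\tfrac12\varphi_{ijk}\bigl(S^{ij}+\Gamma^i_{mn}g^{jm}\partial\gamma^n\bigr)e^k\\
&=\tfrac12\varphi_{ijk}(\nabla_nv_a)^i\,v_a^j\,\partial\gamma^n\,e^k
=\tfrac12\,\omega_{ab}(\partial/\partial x^n)\,\varphi_{bac}\,\partial\gamma^n\,e_c .
\end{align*}
This vanishes by \eqref{g2} and \eqref{connection}. The calculation is valid in any coordinates, so it also shows that \eqref{defPhi} defines a global section.

\medskip
(b) We have $V_{1/2}=Z_0\otimes F_{1/2}$ and $V_1=Z_1\oplus(Z_0\otimes F_1)$. Since $\cG$ is a sum of products of a vector of $V_{1/2}$ with a vector of $V_1$, it involves only the odd part of $F$. It has weight $\frac32$, so
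\[
\cG=J_Ae_A+\tfrac16f_{ABC}\,e_Ae_Be_C+s_B\,\partial e_B
\]
with $J_A\in Z_1$ and with functions $f_{ABC}$ (totally skew) and $s_B$. We shall not need to know $J_A$.

Put $\omega_{ABC}=\langle\nabla_{e_A}e_B,e_C\rangle$. Because $\det(g_{ij})=1$, the function $\partial v^i/\partial x^i$ in Lemma~\ref{lowmodes} is the trace of $\nabla v$, which equals $\langle\nabla_{e_A}u,e_A\rangle$. That lemma and \eqref{dorfman} therefore give
\[
f_{ABC}=\md{e_C}0\md{e_B}0\md{e_A}0\cG=-\omega_{ABC}+\omega_{BAC}-\omega_{CAB},\qquad
s_B=\md{e_B}1\cG=-\omega_{ABA}.
\]
Consequently
\begin{equation}\label{Gframe}
\cG=J_Ae_A-\bigl(\tfrac12\omega_{ABC}\,e_Ae_Be_C+\omega_{ABA}\,\partial e_B\bigr).
\end{equation}

Let $t^\alpha$ be a basis of $\gtwo$, regarded as block-diagonal $14\times14$ matrices acting in the same way on the $e_a^+$ and on the $e_a^-$. By \eqref{connection}, $\nabla e_a^\pm=\omega_{ab}e_b^\pm$. Hence $\omega_{ABC}=\omega_A^\alpha t^\alpha_{BC}$ for some complex-valued functions $\omega_A^\alpha$. Put $j^\alpha=\frac12t^\alpha_{BC}e_Be_C$. By \eqref{current}, the expression in parentheses in \eqref{Gframe} is exactly $\omega_A^\alpha\bigl(j^\alpha_{(-1)}e_A\bigr)$. Thus
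\[
\cG=P_Ae_A,\qquad P_A=(J_A)_{(-1)}-(\omega_A^\alpha)_{(-1)}\,j^\alpha_{(-1)} .
\]
By (a), $\Phi_\pm$ lie in $F$, so they commute with the vectors $J_A$ and $\omega_A^\alpha$ of $Z$. They commute with $j^\alpha$ by Proposition~\ref{free}(a). Hence each $P_A$ commutes with all modes of $\Phi_+$ and $\Phi_-$.\qed

\end{document}
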